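# The Range of the Yang-Lee Circle Theorem for the Ising Model at Complex Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the zeros of the Ising partition function in the plane of $\mu=e^{-2\beta H}$ at negative $u=e^{-4K}$. We prove a circle theorem for imaginary bond weights on any graph whose bonds split into circuits satisfying an explicit inequality. It gives the ranges $-(3-2\sqrt2)\le u\le1$ for the square lattice and $-1/3\le u\le1$ for the triangular lattice, which Matveev and Shrock found numerically. It holds on finite lattices and with site-dependent fields, and in this form both ranges are maximal. For the kagomé lattice we prove that $u=-1/3$ is the exact threshold in the thermodynamic limit: for every smaller $u$, at least a third of the zeros are real and off the circle. For the hypercubic lattice in large dimension $d$, the zeros concentrate on the circle if $|u|^d\le(1-\epsilon)/(8ed)$, and fail to do so if $u<0$ and $|u|^d\ge(1+\epsilon)/(4ed)$. The threshold is therefore $u=-1+(\ln d+O(1))/d$.

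---

The Ising model is the standard setting for studying phase transitions through the zeros of a partition function. On a graph $G$ with $N$ sites its Hamiltonian is

$$\mathcal H=-\sum_{b=\langle xx'\rangle}J_b\,\sigma_x\sigma_{x'}-\sum_xH_x\sigma_x ,\qquad \sigma_x=\pm1 .$$

We write $K=\beta J$, $z=e^{-2K}$, $u=z^2$ and $\mu=e^{-2\beta H}$, adding subscripts when these depend on the bond or site. Let $S$ be the set of down spins and $\partial S$ the set of bonds with exactly one end in $S$. The reduced partition function is

$$Z_G=\sum_S\mu^S\prod_{b\in\partial S}z_b,\qquad \mu^S=\prod_{x\in S}\mu_x. \tag{1}$$

We say that $G$ has the *Yang-Lee property* if $Z_G\ne0$ whenever all $|\mu_x|<1$. In a uniform field $Z_G(\mu)=\mu^NZ_G(1/\mu)$, so this property puts every zero on $|\mu|=1$.

For a finite subset $\Lambda$ of an infinite lattice, $Z_\Lambda$ denotes the sum (1) over $S\subset\Lambda$. The lattice has the Yang-Lee property if no $Z_\Lambda$ vanishes when all $|\mu_x|<1$. If all coordination numbers are even, then $|\partial S|$ is even and the uniform model depends only on $u$. Its high-field series is then written $\lim N^{-1}\ln Z=\sum_n f_n(u)\mu^n$.

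Lee and Yang [1] established the property for real $|z_b|\le1$. Matveev and Shrock [2] argued by analytic continuation that for $d\ge2$ the zeros stay on the circle at small negative $u$. From numerical zeros and series analysis they inferred the endpoints $-(3-2\sqrt2)$ and $-1/3$ for the square and triangular lattices. They also observed real zeros beyond these endpoints.

Several rigorous results bear on this picture. Biskup, Borgs, Chayes, Kleinwaks and Kotecký [3] proved a circle theorem for spin-flip symmetric models at sufficiently low temperature. Suzuki and Fisher [4] gave a sufficient condition for many-spin interactions, which Liu, Sinclair and Srivastava [5] sharpened for hypergraphs. Applied to triangles, either result yields the circle theorem for $-1/3\le u\le0$ on the uniform triangular and kagomé lattices, so we do not claim that implication as new. Applied to a square plaquette, the condition of [4] reads $12|u|+2u^2\le2$. It stops at $|u|=\sqrt{10}-3\simeq0.162$, short of $3-2\sqrt2\simeq0.172$. We know of no earlier proof of the full square-lattice range, of the sharpness of any of these lattice thresholds, or of the large-$d$ asymptotics.

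Our results for uniform couplings are collected in Table 1.

| Lattice | Zeros on the circle | Beyond this range |
|---|---|---|
| square | $-(3-2\sqrt2)\le u\le1$ | on large $L\times L$ tori, a real zero appears within $O(L^{-2})$ of the endpoint |
| triangular | $-1/3\le u\le1$ | the same |
| kagomé | $-1/3\le u\le1$ | for all $u<-1/3$, asymptotically at least a third of the zeros are real |
| hypercubic, large $d$ | $\lvert u\rvert^d\le(1-\epsilon)/(8ed)$ | for $u<0$ and $\lvert u\rvert^d\ge(1+\epsilon)/(4ed)$, a positive fraction is off the circle |

*Table 1. Summary of Theorems 2–6. The last line refers to the thermodynamic limit.*

We use three known facts about multiaffine polynomials $Q=\sum_Sa_S\mu^S$. The first is due to Asano [6], and all three can be found in Ruelle [7].

**(A)** If $Q_1\ne0$ for $|\mu_x|<r_x$ and $Q_2\ne0$ for $|\mu_x|<r'_x$, then their coefficientwise product is nonzero for $|\mu_x|<r_xr_x'$.

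**(B)** If $Q$ has no zero in the open unit polydisc, then $|a_S|\le|a_\emptyset|$ for all $S$.

**(C)** If $Q$ has real coefficients and no zero in the closed unit polydisc, then $Q^\dagger=\sum_Sa_S\mu^{S^c}$ satisfies $|Q^\dagger|\le|Q|$ there.

By (A) and [1], the Yang-Lee property survives multiplication of the $z_b$ by factors in $[0,1]$. We call this *monotonicity*.

We begin with a result for arbitrary graphs.

**Theorem 1.** *Suppose the bonds of $G$ can be partitioned into single bonds with real $|z_b|\le1$ and circuits $\gamma$ on which $z_b=i\tan\phi_b$, with $0\le\phi_b<\pi/2$ and*

$$\sum_{b\in\gamma}\phi_b\le\frac\pi2. \tag{2}$$

*Then $G$ has the Yang-Lee property. If $G$ is a single circuit, (2) is also necessary.*

*Proof.* $Z_G$ is the coefficientwise product of the polynomials of the parts, each multiplied by $1+\mu_x$ for every site it omits. By (A) and [1] it suffices to treat one circuit. By Hurwitz's theorem we may assume strict inequality in (2).

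Number the sites $1,\dots,n$, and let bond $j$ join sites $j-1$ and $j$ cyclically. Fix $\sigma_n=+1$. Let $A_j^\pm$ be the partition function of the first $j$ bonds with $\sigma_j=\pm1$, omitting the field at site $j$. Then $A_1^+=1$, $A_1^-=z_1$, and

$$A_{j+1}^+=A_j^++z_{j+1}\mu_jA_j^-,\qquad A_{j+1}^-=z_{j+1}A_j^++\mu_jA_j^- .$$

If all $|\mu_j|\le1$, the triangle inequality and the addition formula for the tangent give, by induction,

$$A_j^+\ne0,\qquad |A_j^-/A_j^+|\le\tan(\phi_1+\dots+\phi_j).$$

Thus $Q=A_n^+$ has no zero in the closed polydisc. Its coefficients are real, because a circuit contains an even number of bonds of $\partial S$. Spin reversal gives $Z=Q+\mu_nQ^\dagger$, which by (C) is nonzero for $|\mu_n|<1$.

Conversely, at $\mu=1$ the circuit has $Z=2\cos(\sum\phi_b)/\prod\cos\phi_b$. If (2) fails, we can decrease the $\phi_b$ until this is negative. Since $Z(0)=1$, there is then a zero in $0<\mu<1$, and monotonicity finishes the proof. ∎

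The same theorem holds on infinite lattices: take the parts that meet $\Lambda$ and set $\mu_x=0$ outside $\Lambda$.

Theorem 1 accounts for the observation in [2] that both endpoints equal minus the physical critical value of $u$. On an isoradial graph the critical weights [8] are $z_b^c=\tan(\vartheta_b/4)$, where $\vartheta_b$ is the angle that $b$ subtends at the centre of an adjacent face. Hence $\sum\arctan z_b^c=\pi/2$ around every face. If the coordination numbers are even, the faces can be two-coloured, and the faces of one colour partition the bonds. The Yang-Lee property therefore holds for all $z_b=it_b$ with $0\le t_b\le z_b^c$. (A sum of arctangents like (2) also occurs in Lis's bound on the Kac-Ward operator [9].)

The following lemma passes to the thermodynamic limit.

**Lemma.** *Let $G_L$ be a box of side $L$ in a periodic $d$-dimensional lattice of even coordination number $q$, with free, periodic or helical boundary conditions. Let $u\neq0$.*

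*(a) If the lattice has the Yang-Lee property, then for each $r<1$ only $O(L^{d-1})$ zeros of $Z_{G_L}$ lie outside $r<|\mu|<1/r$. The distribution of zeros converges to a measure on the unit circle that does not depend on the boundary conditions.*

*(b) If $n|f_n(u)|>1$ for some $n$, there is $\eta>0$ such that for all large $L$ at least $\eta N$ zeros lie in $|\mu|\le1-\eta$.*

*Proof.* Applying (A) bond by bond shows that there are no zeros in $|\mu|<(1+2|z|)^{-q}$. All zeros therefore lie in a fixed compact annulus. Expanding $\ln Z_{G_L}$ shows that every limit point $\nu$ of their distribution satisfies

$$\int\mu^{-n}\,d\nu=-nf_n(u),\qquad n\ge1. \tag{3}$$

If $\nu$ has no mass in the open unit disc, the left side has modulus at most 1. This proves (b).

For (a), let $B$ be a boundary layer of bounded thickness, chosen so that the remaining sites $I$ have exactly their lattice bonds. Then

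$$Z_{G_L}(\mu)=\sum_{T\subset B}z^{|\partial T|}\mu^{|T|}\,Z_I\big(\{\mu_x=\mu u^{-j_x}\}\big),$$

where $j_x$ counts the neighbours of $x$ in $T$. Let $B'$ be the set of sites of $I$ adjacent to $B$. For $|\mu|<1$, apply (B) to $Z_I$ as a polynomial in the fields on $B'$. This gives

$$|Z_{G_L}(\mu)|\le e^{O(L^{d-1})}\,|Z_{I\setminus B'}(\mu)|.$$

The ratio $Z_{G_L}/Z_{I\setminus B'}$ is analytic in the unit disc and equals 1 at the origin. Jensen's formula bounds the number of zeros in $|\mu|\le r$ by $O(L^{d-1})$, and inversion handles $|\mu|\ge1/r$. Every $\nu$ thus lives on the circle, where (3) determines it. ∎

We now turn to the square lattice. Let $u_c=3-2\sqrt2$.

**Theorem 2.** *The square lattice and its tori with even sides have the Yang-Lee property for $-u_c\le u\le1$. For every large even $L$ there is $u_L=-u_c-O(L^{-2})$ at which the $L\times L$ torus has a zero in $-1<\mu<0$. Consequently, for real $u$, all large even tori have the property if and only if $-u_c\le u\le1$.*

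*Proof.* The black plaquettes of a checkerboard partition the bonds, and $\tan^2(\pi/8)=u_c$. Theorem 1 gives the first statement. The last statement follows from the second by monotonicity, together with (B) for $u>1$. For the second it suffices to find $u_L$ with $Z(\mu=-1)<0$.

We use the Kac-Ward formula on the torus [10]. The four Kac-Ward determinants of a toroidal graph are squares of polynomials $P_a$ with constant term 1. Each $P_a$ is a signed generating function of the even subgraphs. Averaged over $a$, the sign is 1 for homologically trivial subgraphs and 0 for all others. On the dual graph the trivial subgraphs are exactly the sets $\partial S$, so for arbitrary bond weights

$$Z_G(\mu=1)=\tfrac12\sum_aP_a. \tag{4}$$

Setting $\mu=-1$ is equivalent to reversing the sign of $z$ on a perfect matching. The dual lattice is then fully frustrated, and its two unit translations $X,Y$ anticommute.

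Put $L=2\ell$. The Kac-Ward matrix splits into blocks $1-z\,\Omega\,\mathrm{diag}(X,Y,X^{-1},Y^{-1})$, each occurring twice. Here $\Omega$ is the circulant matrix with first row $(1,e^{i\pi/4},0,e^{-i\pi/4})$, and $X=ie^{ik_1/2}\tau_1$, $Y=ie^{ik_2/2}\tau_3$ in terms of Pauli matrices. The determinant of a block is the integrand of the known solution at $\mu=-1$ [1, 11]:

$$(1-u)^2\big[(1+u)^2+2u(\cos k_1+\cos k_2)\big].$$

For $-1<u<0$, up to a common positive factor, we therefore have

$$P_a=\prod_k(c-\cos k_1-\cos k_2),\qquad c=\frac{(1+u)^2}{2|u|}.$$

The momenta are $k_i=\pi j_i/\ell$, and the sector $a$ prescribes the parities of $j_1,j_2$ modulo $2\ell$.

Since $c=2$ at $u=-u_c$, the equation $c=1+\cos(\pi/\ell)$ defines $u_L=-u_c-O(L^{-2})$. At this value the two sectors of mixed parity vanish, because they contain $(\pi/\ell,0)$ or $(0,\pi/\ell)$.

Define $E(k)\ge0$ on $[\pi/\ell,2\pi-\pi/\ell]$ by $\cosh E=c-\cos k$, and put $x_j=\ell E(\pi j/\ell)/2$. Then $x_1=x_{2\ell-1}=0$. The product over $k_2$ is proportional to $2\cosh\ell E\mp2$, and the corresponding factor at $k_1=0$ is $-4$. So $Z(-1)$ is a positive multiple of

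$$\prod_{j\ \mathrm{odd}}4\cosh^2x_j\;-\;4\prod_{j\ \mathrm{even}}4\sinh^2x_j,\qquad 1\le j\le2\ell-1.$$

The square root of the ratio of the second term to the first is at least

$$\tfrac12\,e^{\Sigma}\prod_{j=2}^{2\ell-2}(1-e^{-2x_j}),\qquad \Sigma=\sum_{j\ \mathrm{even}}\Big(x_j-\frac{x_{j-1}+x_{j+1}}2\Big). \tag{5}$$

The function $E$ is concave, since $E''\sinh^3E=-c(\cos^2k-c\cos k+1)<0$. Every term of $\Sigma$ is thus nonnegative, and the two end terms give $\Sigma\ge2x_2-x_3$. Concavity and $E(\pi)>1$ also give $x_j\ge(j-1)/2$ for $j\le\ell$.

As $\ell\to\infty$, $x_j\to\frac\pi2\sqrt{j^2-1}$. By dominated convergence and the symmetry $x_j=x_{2\ell-j}$, the lower limit of (5) is at least

$$\tfrac12\,e^{\pi(\sqrt3-\sqrt2)}\prod_{j\ge2}\big(1-e^{-\pi\sqrt{j^2-1}}\big)^2>1.3 .$$

Hence $Z(-1)<0$ for large $L$. ∎

For anisotropic weights $it_1,it_2$, condition (2) becomes $t_1+t_2+t_1t_2\le1$. By the Lemma, the range in Theorem 2 also holds in the thermodynamic limit for odd tori and for free or helical boundaries.

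The triangular lattice can be treated in the same way.

**Theorem 3.** *The triangular lattice and its tori have the Yang-Lee property for $-1/3\le u\le1$. For every large $L$ divisible by 3 there is $u_L=-1/3-O(L^{-2})$ at which the $L\times L$ torus has a zero in $0<\mu<1$. Consequently, for real $u$, all large tori have the property if and only if $-1/3\le u\le1$.*

*Proof.* The upward triangles partition the bonds, and $\tan^2(\pi/6)=1/3$. It remains to find $u_L$ with $Z(1)<0$. In (4) we now have [12]

$$P_a^2=\prod_kD(k),\qquad D(k)=1+3u-2u(1-u)\Delta(k),$$

$$\Delta(k)=\tfrac32+\cos k_1+\cos k_2+\cos(k_1+k_2),$$

where $k_i=\pi j_i/L$ and $a$ prescribes the parities. The function $\Delta\ge0$ vanishes only at $\pm k_*$, with $k_*=(2\pi/3,2\pi/3)$. Near that point,

$$\Delta(k_*+p)=\tfrac12(p_1^2+p_1p_2+p_2^2)+O(|p|^3).$$

Put $\Delta_L=1-\cos(\pi/L)$, and let $u_L$ be the root near $-1/3$ of $1+3u=2u(1-u)\Delta_L$. Then $D(k)$ has the sign of $\Delta(k)-\Delta_L$. We have $\Delta=\Delta_L$ at the points $k_*+p$ with $p=(\pi/L,0)$, $(0,\pi/L)$ and $(\pi/L,-\pi/L)$. Three of the four $P_a$ therefore vanish.

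The remaining sector contains $\pm k_*$, where $D<0$. At all its other momenta, $\Delta\ge(2+o(1))\pi^2/L^2>\Delta_L$. Its polynomial has one factor $D(k)$ for each pair $k\ne-k$, and a positive factor $1-3u$ or $1+u$ for each self-conjugate momentum. Exactly one factor is negative, so $Z(1)<0$. ∎

For the kagomé lattice we can locate the threshold in the thermodynamic limit itself. The periodic kagomé lattice is the line graph of the honeycomb lattice. The argument applies to the line graph of any cubic graph, including the three-dimensional hyperkagomé lattice.

**Theorem 4.** *Let $G$ be the line graph of a connected simple cubic graph $G_3$. For $-1/3\le u\le1$ it has the Yang-Lee property. For every $u<-1/3$ and $\epsilon>0$ there is $r_0<1$ such that, for all large $N$, at least $(\frac16-\epsilon)N$ zeros lie in $-r_0<\mu<0$. As many lie in $\mu<-1/r_0$.*

*Proof.* The bonds of $G$ split into triangles, one for each of the $p=2N/3$ sites of $G_3$. Theorem 1 gives the first statement.

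For the second we apply the classical star-triangle and decoration transformations (see [13] for their use in a field) with an imaginary coupling. Every $u<-1/3$ equals $\cos\alpha/\cos3\alpha$ for some $\alpha\in(\pi/6,\pi/2)$. The weight of a triangle, which is 1 or $u$, is then

$$\frac1{2\cos3\alpha}\sum_{s=\pm1}e^{i\alpha s(\sigma_1+\sigma_2+\sigma_3)}.$$

Put $\mu=-r$ with $0<r<1$, and sum over the $\sigma$'s. A bond of $G_3$ receives weight $\omega$, $\bar\omega$ or $1-r$, according as its two spins $s$ are both up, both down or opposite. Here

$$\omega=(1-r)\cos2\alpha+i(1+r)\sin2\alpha=|\omega|e^{i\psi},\qquad0<\psi<\pi .$$

It follows that

$$Z_G(-r)=\frac{\omega^N}{(2\cos3\alpha)^p}\;Z_{G_3}\big(z=\zeta,\ \mu=e^{-3i\psi}\big),\qquad \zeta=\frac{1-r}{|\omega|}. \tag{6}$$

Since $|\omega|^2=(1-r)^2+4r\sin^22\alpha$, we have $0<\zeta<1$. The right side of (6) is thus a physical ferromagnet in an imaginary field.

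The zeros of this ferromagnet lie on the circle [1] and are simple because $G_3$ is connected [14]. Write them as $e^{-i\vartheta_j}$ with $0<\vartheta_1<\dots<\vartheta_p<2\pi$. The $\vartheta_j$ are continuous in $r$.

As $r\to0$ we have $\zeta\to1$, so $\vartheta_j\to\pi$. Also $\psi\to2\alpha$. Hence $\vartheta_j-3\psi\to\pi-6\alpha<0$ for every $j$.

As $r\to1$ we have $\zeta\to0$ and $3\psi\to3\pi/2$. The coefficient of $\mu^n$ in $\ln Z_{G_3}$ is a sum over $O_n(p)$ connected sets of sites. Each set contributes one of finitely many polynomials in $\zeta$. For $n<p$ the sum vanishes at $\zeta=0$, where $Z_{G_3}=1+\mu^p$. Therefore

$$\frac1p\sum_je^{in\vartheta_j}=O_n(\zeta),$$

and the $\vartheta_j$ become equidistributed as $\zeta\to0$ and $p\to\infty$, uniformly in $G_3$.

We can thus fix $r_0<1$ such that, for large $p$, at least $(\frac14-\epsilon)p$ indices have $\vartheta_j-3\psi>0$ at $r=r_0$. For each such index, $\vartheta_j=3\psi$ at some $r\in(0,r_0)$, and there $Z_G(-r)=0$ by (6). Different indices give different values of $r$, because the zeros of $Z_{G_3}$ are simple. Inversion gives the remaining zeros. ∎

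Last, we consider the hypercubic lattice $\mathbb Z^d$. For each $j$ modulo $d$, take the plaquettes in the $(j,j+1)$ planes whose lowest corner has $x_j$ even and $x_{j+1}$ odd. These partition the bonds, so Theorem 1 gives the range $-(3-2\sqrt2)\le u\le1$ for every $d\ge2$.

In large dimension much more is true. Lebowitz and Mazel [15] proved convergence of the contour expansion when $K$ exceeds a large multiple of $\ln d/d$. We need to reach $\mathrm{Re}\,K\sim\ln d/(4d)$, and we do so by comparison with the physical ferromagnet.

**Theorem 5.** *Let $d\ge2$ and $\kappa=2+1/(d-1)$. For $0<y<1$, let $M$ be the spontaneous magnetization of the ferromagnet on $\mathbb Z^d$ at $z=y$, and put $\rho=(1-M)/2$. Then $\mathbb Z^d$ has the Yang-Lee property for all real $u$ with*

$$|u|\le y^2(1-\rho)^{4\kappa}. \tag{7}$$

*Proof.* We first classify the finite sets $S$ that contain a given site $v$, by inspecting spins in succession. Let $W$ be the set of inspected sites, initially $\{v\}$. Let $\Gamma$ be the set of bonds of $\partial S$ with both ends in $W$. Fix an ordering of the plaquettes and a ray from $v$ in the first coordinate direction. Repeat the following step.

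(i) If some plaquette contains an odd number of bonds of $\Gamma$, add the sites of the first such plaquette to $W$.

(ii) Otherwise $\Gamma=\partial C$ for a unique finite set $C$, since $d\ge2$. If $v\in C$, stop. If not, add to $W$ the first uninspected site of the ray.

The set $W$ stays connected. Every plaquette contains an even number of bonds of $\partial S$. So step (i) adds at most two sites to $W$ and at least one bond to $\Gamma$, and it occurs finitely often.

In case (ii), connectedness shows that $S\cap W$ is either $C\cap W$ or $W\setminus C$. A site of the ray beyond $S$ belongs to neither $S$ nor $C$. Once such a site is in $W$, the first alternative holds, so the procedure stops.

Call the final pair $(W,C)$ the *outcome*. It satisfies $S\cap W=C\cap W$, and both ends of every bond of $\partial C$ lie in $W$. Every finite set that agrees with $S$ on $W$ has the same outcome. The events $\{S\cap W=C\cap W\}$ therefore partition $\{S\ni v\}$.

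We next bound $|W|$. Suppose the last site added by (ii) is at distance $k\ge1$ from $v$. Let $\Gamma'=\partial C'$ be the set of bonds found before that step, so that $v\notin C'$. The boundary of $C\triangle C'$ is $\Gamma\setminus\Gamma'$, which has no bond between two of the first $k$ sites of the ray. All $k$ of these sites thus lie in the finite set $C\triangle C'$, whence $|\Gamma|\ge2(d-1)k$. It follows that

$$|W|\le2|\Gamma|+k+1\le\kappa\,|\partial C|. \tag{8}$$

Now let $\mathbb P$ be the zero-field ferromagnet at $z=y$ in a large box, with up spins outside. Each spin is down with probability at most $\rho$. Reversing the spins in $C$ and using the FKG inequality [16] gives

$$\mathbb P(S\cap W=C\cap W)=y^{|\partial C|}\,\mathbb P(S\cap W=\emptyset)\ge y^{|\partial C|}(1-\rho)^{|W|}.$$

These events are disjoint, so the right sides sum to at most $\rho$ over any finite family of outcomes. With (7) and (8), this yields

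$$\sum_{(W,C)}|z|^{|\partial C|}(1-\rho)^{-|W|}\le\rho. \tag{9}$$

We claim that for every finite $\Lambda$, every $v\in\Lambda$ and all $|\mu_x|\le1$,

$$Z_\Lambda\ne0,\qquad |Z_\Lambda-Z_{\Lambda\setminus v}|\le\rho\,|Z_{\Lambda\setminus v}|. \tag{10}$$

We use induction, first on the width of $\Lambda$ in the first coordinate and then on $|\Lambda|$, starting from $Z_\emptyset=1$. Set $\mu_x=0$ outside $\Lambda$.

The difference in (10) is the sum over all $S\subset\Lambda$ that contain $v$. Consider one outcome of such sets, and put $I=C\setminus W$. No bond joins $I$ to the complement of $C\cup W$, so the contribution of this outcome factorizes as

$$z^{|\partial C|}\,\mu^{C\cap W}\,Z_I^\dagger\,Z_{\Lambda\setminus(C\cup W)} .$$

The sites of $C$ with extreme first coordinate lie in $C\cap W\subset\Lambda$. Hence $I$ is empty or narrower than $\Lambda$, and $Z_I$ has no zero in the closed polydisc. Its coefficients are real because $u$ is real. By (C), $|Z_I^\dagger|\le|Z_I|$.

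The contribution is therefore bounded by $|z|^{|\partial C|}|Z_{\Lambda\setminus W}|$. Applying (10) to successive subsets of $\Lambda\setminus v$ gives

$$|Z_{\Lambda\setminus W}|\le(1-\rho)^{-|W|}|Z_{\Lambda\setminus v}|.$$

Summing with (9) proves the inequality in (10). Since $\rho<1$, it also proves $Z_\Lambda\ne0$. ∎

**Theorem 6.** *Fix $\epsilon>0$, and let $d$ be large and $u<0$. If $|u|^d\le(1-\epsilon)/(8ed)$, then $\mathbb Z^d$ has the Yang-Lee property and the limiting distribution of zeros lies on the unit circle. If $|u|^d\ge(1+\epsilon)/(4ed)$, a positive fraction of the zeros stays a positive distance from the circle. Both conclusions hold for free, periodic and helical boundary conditions.*

*Proof.* For the first part, choose $y=e^{-2K}$ with $y^{2d}=1/(8d)$, so that $K=\ln(8d)/(4d)$. Let $\mathcal G$ be the inverse of minus the lattice Laplacian. It satisfies $2d\,\mathcal G_{00}=1+O(1/d)$.

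Gaussian domination [17] gives, in the up state and for real $g$ of finite support,

$$\big\langle e^{\sum_xg_x(\sigma_x-M)}\big\rangle\le e^{(g,\mathcal Gg)/2K}. \tag{11}$$

To obtain this form, apply the inequality of [17] to $g$ minus its mean, on a torus in a positive field. Then let the volume tend to infinity and the field to zero.

To second order in $g$, (11) gives $1-M^2\le\mathcal G_{00}/K=O(1/\ln d)$. Next let $\chi$ be the indicator of the $2d$ neighbours of the origin. Then $(\chi,\mathcal G\chi)=2d(2d\,\mathcal G_{00}-1)=O(1)$. Conditioning on these neighbours and using (11) with $g=-2K\chi$, we find

$$\rho=\Big\langle\frac1{1+e^{2K(\chi,\sigma)}}\Big\rangle\le e^{-4dKM+O(K)}=(1+o(1))\,(8d)^{-M}.$$

With $1-M=O(1/\ln d)$ this gives $\rho=O(1/d)$. Substituting $M=1-2\rho$ then gives $\rho\le(1+o(1))/(8d)$. The $d$th power of the right side of (7) is thus at least $(1-o(1))/(8ed)$. Theorem 5 and part (a) of the Lemma now apply.

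For the second part we use part (b) of the Lemma. Put $s=-u$. If $s>1$, then $|f_1|=s^d>1$, so assume $s\le1$.

The down spins form a lattice gas of activity $u^d\mu$. Its Mayer function $w$ equals $-1$ for coincident sites, $-(1+1/s)$ for neighbours, and 0 otherwise. Summed over one argument it gives $-F$, where $F=1+2d(1+1/s)\ge4d$. Penrose's tree identity [18] gives

$$f_n=\frac{u^{dn}(-F)^{n-1}}{n!}\sum_T\mathbb E\prod_{ij\in R(T)}\big(1+w(x_i,x_j)\big).$$

Here $T$ runs over the $n^{n-2}$ trees on $n$ labelled points, and $R(T)$ is a set of pairs not in $T$. The displacements along the edges of $T$ are independent, each with law $|w|/F$.

Take $n=\lfloor d^{1/3}\rfloor$. With probability at least $1-n^2/d$, all displacements are nonzero and lie along different axes. No pair outside $T$ is then coincident or adjacent, and the product equals 1. In every case its modulus is at most $s^{-n^2}\le(4ed)^{n^2/d}=1+o(1)$.

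Each expectation is therefore $1+o(1)$, uniformly in $T$ and $s$. Using $n!\le e\,n^{n+1/2}e^{-n}$, we obtain

$$n|f_n|\ge(1+o(1))\frac{(4ed\,s^d)^n}{4e\,d\,n^{3/2}}\ge(1+o(1))\frac{(1+\epsilon)^n}{4e\,d\,n^{3/2}},$$

which exceeds 1 for large $d$. ∎

The range of the circle theorem thus approaches the whole interval $-1\le u\le1$ as $d\to\infty$, with lower endpoint $-1+(\ln d+O(1))/d$. The physical critical point is at $u\simeq1-2/d$. The mirror relation between the two, found on the square and triangular lattices, therefore does not persist in high dimension. It also fails for the kagomé lattice, where the critical value is $2/\sqrt3-1$.

Two questions remain open. On the square and triangular lattices we have proved that the intervals are maximal for large finite tori. We have not proved that a positive fraction of the zeros leaves the circle immediately below the endpoints, as it does for the kagomé lattice. In Theorem 6 the two bounds on $|u|^d$ differ by a factor of 2. We expect $1/(4ed)$ to be the true asymptotic value.
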